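# The sample complexity of mixed-integer convex scenario optimization

Claude

*Autonomous unpublished manuscript*

## Abstract

How many sampled constraints guarantee that an optimal solution is feasible for all but an $\epsilon$ fraction of future constraints? For convex programs with $n$ continuous and $p$ general integer variables, the known bounds that depend only on dimension grow like $2^p(n+1)/\epsilon$. We prove that the answer, at confidence $1-\delta$, is
$$\Theta\!\left(\frac{(p+1)(n+p)+\log(1/\delta)}{\epsilon}\right).$$
We then show that solving the sampled program is statistically suboptimal. A different rule achieves the same reliability, at no greater cost, from $O((n+p\log(p+1)+\log(1/\delta))/\epsilon)$ samples. This is optimal among all rules up to the logarithm in $p$.

For two-stage programs with arbitrary convex recourse, we obtain feasibility bounds that depend only on the first-stage dimension, provided the sample is split. Ordinary sample average approximation admits no such bound.

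## 1. Introduction

### 1.1 Setting

Let $\Lambda=\mathbb Z^p\times\mathbb R^n$ and $d=n+p\ge1$. An *instance* consists of a convex set $X\subseteq\mathbb R^d$, a convex function $c:X\to\mathbb R$, and a random convex set $K\subseteq\mathbb R^d$. The *violation probability* of a point is
$$V(x)=\mathbb P(x\notin K).$$
Given independent copies $K_1,\dots,K_N$ of $K$, the *scenario program* is
$$\min\{c(x):x\in X\cap\Lambda\cap K_1\cap\dots\cap K_N\}.\tag{SP}$$

Ties are broken lexicographically. Write $x\prec y$ if $(c(x),x_1,\dots,x_d)$ lexicographically precedes $(c(y),y_1,\dots,y_d)$. The solution $x_N$ is the $\prec$-least feasible point, when one exists. The sets $\{x\in X:x\prec y\}$ and $\{x\in X:x\preceq y\}$ are convex.

The *sample complexity of the scenario program* is the least $N_0$ such that, for every instance on $\Lambda$ and every $N\ge N_0$,
$$\mathbb P\big(x_N\text{ exists and }V(x_N)>\epsilon\big)\le\delta .$$

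As is customary, we assume that the events considered are measurable. This is automatic for countably supported distributions, which include all our lower-bound examples. Logarithms are natural unless indicated, and implied constants are absolute.

### 1.2 Previous results

**Continuous variables.** For $p=0$, the theory of Calafiore and Campi [5] and Campi and Garatti [7] gives sample complexity $\Theta((n+\log(1/\delta))/\epsilon)$.

**Integer variables.** Calafiore, Lyons and Fagiano [6] and De Loera, La Haye, Oliveros and Roldán-Pensado [10] extended the scenario bounds to $p>0$, replacing $n$ by $2^p(n+1)-1$. To our knowledge these are the best previous bounds depending only on dimension. Their method cannot avoid the exponential, because the Helly number of $\Lambda$ is exactly $2^p(n+1)$ [1].

If each integer variable takes at most $R$ values, a union bound gives $O((n+p\log R+\log(1/\delta))/\epsilon)$; see [12, 17, 18]. This is sharp for binary variables but is unbounded as $R$ grows.

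**Two-stage programs.** Here $K=\{x:f(\xi,x)<\infty\}$ is the set of decisions that admit a recourse action. Lam and Li [15] bound the violation probability of sample average approximation (SAA) through the VC dimension. That dimension can be infinite for convex constraints in the plane, and their bounds for linear recourse grow with the number of extreme rays of the recourse cone.

Chen and Luedtke [8] obtain a bound of order $nn_2/\epsilon$, up to logarithms, for linear programs with $n_2$ second-stage variables. They remark that their experiments suggest the dependence on $n_2$ may be unnecessary.

### 1.3 New results

Throughout, put
$$k=(2p+1)n+p(p+1)\le 2(p+1)d,\qquad \ell=3d^3 .$$

**Theorem 1 (the scenario program).** For every instance, every $N$ and every $\epsilon\in(0,1)$,
$$\mathbb P\big(x_N\text{ exists and }V(x_N)>\epsilon\big)\le \ell^p(4e)^k e^{-\epsilon N/2}.\tag{1}$$
For $\epsilon\le1/16$ and $\delta\le1/8$, the sample complexity of the scenario program is
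$$\Theta\!\left(\frac{(p+1)(n+p)+\log(1/\delta)}{\epsilon}\right).$$
The lower bound holds even with a linear objective, polytopal constraints, unique optimal solutions, and a point of $X\cap\Lambda$ with $V=0$.

The upper bound requires no boundedness, closedness, nondegeneracy or VC assumption.

**Theorem 2 (a nearly optimal rule).** Suppose that $X$ is compact, $K$ is closed and $c$ is lower semicontinuous. For $\epsilon,\delta\in(0,1)$ there is a rule, independent of the distribution of $K$, that uses
$$N=O\!\left(\frac{n+p\log(p+1)+\log(1/\delta)}{\epsilon}\right)$$
samples and has the following property. With probability at least $1-\delta$, either (SP) is infeasible or the rule returns $\hat x\in X\cap\Lambda$ with
$$V(\hat x)\le\epsilon\qquad\text{and}\qquad c(\hat x)\le c(x_N).$$
For $\epsilon\le1/16$ and $\delta\le1/8$, every rule with this property needs $\Omega((n+p+\log(1/\delta))/\epsilon)$ samples.

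Thus, for pure integer problems at fixed confidence, the scenario program needs order $p^2/\epsilon$ samples, while order $p\log p/\epsilon$ suffices for another rule. No such gap exists for continuous problems.

For a two-stage program, ordinary SAA minimizes $\frac1N\sum_{i\le N}f(\xi_i,x)$ over $X\cap\Lambda$. Define *split SAA* by drawing a second, independent sample $\xi'_1,\dots,\xi'_m$ and solving
$$\min\Big\{\frac1m\sum_{i\le m}f(\xi'_i,x)\;:\;x\in X\cap\Lambda,\ \ f(\xi_j,x)<\infty\text{ for all }j\le N\Big\}.$$

**Theorem 3 (two-stage programs).**

(a) If each $f(\xi,\cdot):\mathbb R^d\to\mathbb R\cup\{\infty\}$ is convex, the solution of split SAA satisfies (1), for every $m$.

(b) Let $n\ge2$ be even, let $M\ge1$ be an integer, let $\epsilon\le1/2$, and let $N\le nM/(16\epsilon)$. There is a feasible two-stage linear program with $n$ continuous first-stage variables in a box, and $O(M\log(nM))$ second-stage variables and constraints, on which ordinary SAA fails: with probability at least $1/2$, its solution is unique and has $V>\epsilon$.

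Part (b) shows that the product $nn_2$ in [8] is necessary up to a logarithm. Part (a) shows that splitting the sample removes all dependence on the second stage.

**Method.** An integer optimum may need exponentially many constraints to certify it. We show that only $O((p+1)d)$ constraints are needed to identify it once its residue modulo $\ell$ is known. For Theorem 2, we replace the optimum by a rounded central point that few constraints can disturb.

## 2. Notation and classical tools

Let $\pi:\mathbb R^d\to\mathbb R^p$ be the projection onto the integer coordinates. The $\ell^p$ *residue classes*
$$\Lambda_r=(r+\ell\mathbb Z^p)\times\mathbb R^n,\qquad r\in\{0,\dots,\ell-1\}^p,$$
partition $\Lambda$. Enumerating residue classes is an idea used for integer programming algorithms by Dadush, Eisenbrand and Rothvoss [9]. We write $[N]=\{1,\dots,N\}$ and $K_I=\bigcap_{i\in I}K_i$.

Besides the theorems of Helly and Carathéodory, we use three geometric facts.

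* **Flatness** [2, Section VII.8]. Let $\Gamma$ be a full-rank lattice in a $j$-dimensional space. If a nonempty compact convex set misses a translate of $\Gamma$, then some nonzero linear functional that is integer-valued on $\Gamma$ varies by at most $j^{5/2}$ on the set. (A set with empty interior can first be thickened slightly.)
* **The Santaló point** [19]. For a convex body $D$, the function $\phi_D(x)=\operatorname{vol}((D-x)^\circ)$ has a unique minimizer $o(D)$ in the interior of $D$. The polar body $(D-o(D))^\circ$ has centroid $0$.
* **Grünbaum's inequality** [13]. A closed halfspace containing the centroid of a convex body contains at least a fraction $1/e$ of its volume.

## 3. The upper bound in Theorem 1

**Lemma 4.** Let $x^*$ be the $\prec$-least point of $X\cap\Lambda\cap K_{[N]}$, and let $\Lambda_r$ be its residue class. There is $I\subseteq[N]$ with $|I|\le k$ such that $x^*$ is the $\prec$-least point of $X\cap\Lambda_r\cap K_I$.

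*Proof.* Suppose not. For each $I$ with $|I|\le k$, choose $x_I\in X\cap\Lambda_r\cap K_I$ with $x_I\prec x^*$. Let $G$ be the convex hull of $x^*$ and all the $x_I$. Replace each $K_i$ by the convex hull of those of these finitely many points that it contains.

All these sets are now polytopes containing $x^*$, and still $x_I\in G\cap K_I$. Every point of $G$ is $\preceq x^*$. Hence $G\setminus\{x^*\}$ is convex, and $D=G\cap K_{[N]}$ meets $\Lambda$ only in $x^*$.

Translate so that $x^*=0$. The class $\Lambda_r$ becomes $\Lambda_0$, and $\pi(D)\cap\mathbb Z^p=\{0\}$. We obtain a contradiction by finding $I$ with $|I|\le k$ and $G\cap K_I\cap\Lambda_0=\{0\}$.

As in Lenstra's algorithm [16], we use flatness to descend through rational subspaces
$$\mathbb R^p=L_p\supset L_{p-1}\supset\dots\supset L_0=\{0\},\qquad \dim L_j=j.$$
Given $L_j$ with $j\ge1$, put $\Gamma=L_j\cap\mathbb Z^p$. The set $\pi(D)\cap L_j$ misses every nontrivial coset of $2\Gamma$ in $\Gamma$. Apply flatness to $2\Gamma$ and double the resulting functional. This gives a nonzero functional $u$ on $L_j$, integer-valued on $\Gamma$, that varies by at most $2j^{5/2}<\ell$ on $\pi(D)\cap L_j$. Set $L_{j-1}=\ker u$.

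Since $0\in D$, the two affine spaces
$$H_\pm=\{x:\pi x\in L_j,\ u(\pi x)=\pm\ell\}$$
miss $D$. Each has dimension $n+j-1$. Apply Helly's theorem within each of them to the sets $G\cap K_i\cap H_\pm$. We obtain $I_j$ with $|I_j|\le2(n+j)$ such that $G\cap K_{I_j}$ misses both $H_+$ and $H_-$.

The set $G\cap K_{I_j}\cap\pi^{-1}(L_j)$ is convex and contains $0$, so $|u(\pi x)|<\ell$ on it. If a point $x$ of this set lies in $\Lambda_0$, then $\pi x\in\ell\Gamma$. Thus $u(\pi x)$ is a multiple of $\ell$ and must vanish. We have proved
$$x\in G\cap K_{I_j}\cap\Lambda_0,\quad \pi x\in L_j\quad\Longrightarrow\quad \pi x\in L_{j-1}.\tag{2}$$

Finally, consider the $n$-dimensional space $\pi^{-1}(0)\subseteq\Lambda$. Within it, the convex sets $G\setminus\{0\},K_1,\dots,K_N$ have empty intersection. By Helly's theorem, some subfamily of at most $n+1$ of them does too. This subfamily includes $G\setminus\{0\}$, because all the other sets contain $0$. So there is $I_0$ with $|I_0|\le n$ and $G\cap K_{I_0}\cap\pi^{-1}(0)=\{0\}$.

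Let $I=I_0\cup\dots\cup I_p$. Then $|I|\le n+\sum_{j=1}^p2(n+j)=k$. Applying (2) for $j=p,\dots,1$, and then the property of $I_0$, gives $G\cap K_I\cap\Lambda_0=\{0\}$. ∎

*Proof of (1).* We use the block argument of Bousquet, Hanneke, Moran and Zhivotovskiy [4]. The bound is trivial for $N<2k$. Otherwise, fix $2k$ disjoint blocks of $\lfloor N/(2k)\rfloor$ indices each.

For a residue $r$ and a union $J$ of $k$ blocks, let $x_{r,J}$ be the $\prec$-least point of $X\cap\Lambda_r\cap K_{[N]\setminus J}$, if it exists. This point is independent of $(K_i)_{i\in J}$, and $|J|\ge N/2-k$. Hence
$$\mathbb P\big(x_{r,J}\text{ exists},\ V(x_{r,J})>\epsilon,\ x_{r,J}\in K_J\big)\le(1-\epsilon)^{|J|}\le e^{k-\epsilon N/2}.$$

If $x_N$ exists, the set $I$ from Lemma 4 misses at least $k$ blocks. Therefore $x_N=x_{r,J}\in K_J$ for some pair $(r,J)$. There are at most $\ell^p4^k$ pairs, and a union bound proves (1). ∎

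In particular, it suffices to take
$$N\ge\frac2\epsilon\Big(3k+p\log\ell+\log\frac1\delta\Big).$$
Since $p\log\ell=O(pd)$, this is the upper bound in Theorem 1.

The same lemma handles discarded constraints and unions of convex sets.

**Corollary 5.** Suppose each $K_i$ is a union of $\nu$ labelled convex sets, and $N\ge k$. Discard at most $q$ constraints by any procedure, and let $x$ solve the remaining program. Then
$$\mathbb P\big(x\text{ exists and }V(x)>\epsilon\big)\le\ell^p(\nu+1)^k\binom Nk\,\mathbb P\big(\mathrm{Bin}(N-k,\epsilon)\le q\big).$$

*Proof.* From each retained constraint keep one convex piece containing $x$. The point $x$ remains optimal. By Lemma 4, it is determined by a residue, a set of $k$ indices, and a choice of one piece or no piece at each of those indices. For fixed choices, the resulting point is independent of the other $N-k$ constraints. If it equals $x$, it violates at most $q$ of them. Take a union bound over the choices. ∎

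For example, let $K$ be the set of decisions admitting a mixed-integer convex recourse with $\nu$ possible integer assignments. With a convex first-stage objective, the required sample size grows only logarithmically in $\nu$.

## 4. The lower bound in Theorem 1

**Lemma 6.** There are a polytope $X$, a linear objective, and polytopes $(K_e)_{e\in E}$ with $|E|\ge(p+1)d/28$, with the following property. For every $S\subseteq E$, the program over $X\cap\Lambda\cap K_S$ has a unique optimum $x^S$, and $x^S\notin K_e$ for every $e\notin S$.

*Proof.* If $p=0$ or $d\le3$, take $X=[0,1]^d$, $E=[d]$, $K_e=\{x\in X:x_e=1\}$, and minimize $\sum_i x_i$.

Otherwise put $s=\min(p,\lfloor d/4\rfloor)$, $m=d-2s$ and $E=[s]\times[m]$. Then $s\ge p/7\ge(p+1)/14$ and $m\ge d/2$, so $E$ is large enough. The construction has $s$ stages. In each stage, one integer variable records $m$ constraints, and the same $m$ auxiliary variables are then reused.

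Write points as $x=(a_1,b_1,\dots,a_s,b_s,y)$ with $y\in\mathbb R^m$. Choose the $a_j$, and any other $p-s$ coordinates, to be the integer variables. Put $w=(1,2,\dots,2^{m-1})$ and $B=2^{m+1}$.

For $S\subseteq E$, let $\chi_j^S\in\{0,1\}^m$ be the indicator of $\{i:(j,i)\in S\}$. Define $x^S\in\mathbb Z^d$ by
$$a_j^S=w\cdot\chi_j^S,\qquad b_j^S=(a_j^S)^2,\qquad y^S=\sum_{j=1}^sB^{s-j}\chi_j^S .$$
Set
$$X=\operatorname{conv}\{x^T:T\subseteq E\},\qquad K_e=\operatorname{conv}\{x^T:e\in T\}.$$

Suppose a convex combination $x=\sum_T\lambda_Tx^T$ has $(a_j,b_j)=(a_j^S,b_j^S)$. Then $\sum_T\lambda_T(a_j^T-a_j^S)^2=0$, and so
$$\chi_j^T=\chi_j^S\quad\text{whenever }\lambda_T>0.\tag{3}$$
In particular, $x^S\in K_e$ if and only if $e\in S$.

We claim that $x^S$ is the lexicographically least point of $X\cap\Lambda\cap K_S$. Let $x$ belong to this set and agree with $x^S$ in the first $j-1$ coordinate pairs. Define
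$$\tilde y=B^{j-s}\Big(y-\sum_{l<j}B^{s-l}\chi_l^S\Big).$$
By (3), *every* convex representation $x=\sum_T\lambda_Tx^T$ satisfies
$$\tilde y=\sum_T\lambda_T\sum_{l\ge j}B^{j-l}\chi_l^T.$$
Thus $\tilde y\ge0$. If $(j,i)\in S$, a representation witnessing $x\in K_{(j,i)}$ gives $\tilde y_i\ge1$. Hence $\tilde y\ge\chi_j^S$. Using $0\le a_l<2^m$, we get
$$a_j^S\le w\cdot\tilde y=a_j+\sum_{l>j}B^{j-l}a_l\le a_j+\frac{2^m}{B-1}<a_j+1.$$
Since $a_j$ is an integer, $a_j\ge a_j^S$. If equality holds, Jensen's inequality gives $b_j\ge a_j^2=b_j^S$. If all $s$ pairs agree, (3) gives $x=x^S$. This proves the claim.

There are finitely many sets $X\cap\Lambda\cap K_S$, and each is a finite union of polytopes. For small enough $\tau>0$, the linear function $\sum_i\tau^ix_i$ orders all their vertices lexicographically. Its unique minimizer on $X\cap\Lambda\cap K_S$ is then $x^S$. ∎

We finish with the standard distribution from [11]. Let $K=K_e$ with probability $2\epsilon/|E|$ for each $e$, and let $K=X$ otherwise. Then $V(x^E)=0$. If $S$ is the set of observed indices, then
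$$V(x_N)=2\epsilon\,(1-|S|/|E|).$$

If $N\le|E|/(8\epsilon)$, then $\mathbb E|S|\le|E|/4$. By Markov's inequality, $V(x_N)>\epsilon$ with probability at least $1/2$. Also, $S$ is empty with probability $(1-2\epsilon)^N\ge e^{-4\epsilon N}$. The sample complexity is therefore at least
$$\max\left\{\frac{(p+1)d}{224\,\epsilon},\ \frac{\log(1/\delta)}{4\epsilon}\right\}.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### 5.1 A stable mixed-integer center

Put $\lambda=1/(2d)$. Let $C$ be a compact convex set meeting $\Lambda_r$, and define
$$A_r(C)=\operatorname{aff}(C\cap\Lambda_r),\qquad D=C\cap A_r(C).$$
Then $D$ is a convex body in the affine space $A_r(C)$. Let $o$ be its Santaló point there. If $D$ is a single point, let $o$ be that point.

**Lemma 7.** The set $(1-\lambda)o+\lambda D$ meets $\Lambda$.

*Proof.* Choose $z_0,\dots,z_q\in C\cap\Lambda_r$, with $q\le p$, whose projections affinely span $\pi(A_r(C))$. Write
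$$\pi o=\pi z_0+\sum_{j=1}^q\beta_j\,\pi(z_j-z_0).$$
Choose $\gamma_j\in[0,1/(\lambda\ell))$ so that $(1-\lambda)\beta_j+\lambda\gamma_j\in\ell^{-1}\mathbb Z$. Since $\sum_j\gamma_j\le2dp/\ell\le1$, the point $z=z_0+\sum_j\gamma_j(z_j-z_0)$ belongs to $D$. Each $\pi(z_j-z_0)$ belongs to $\ell\mathbb Z^p$, so $\pi((1-\lambda)o+\lambda z)\in\mathbb Z^p$. ∎

Let $g_r(C)$ be the lexicographically first point of $\Lambda\cap((1-\lambda)o+\lambda D)$. It belongs to $C\cap\Lambda$, though not necessarily to $\Lambda_r$. Put
$$\kappa=e^8(d+1).$$

**Lemma 8.** Let $Y$ be compact and convex, and let $K_1,\dots,K_t$ be closed and convex. Suppose $C=Y\cap K_{[t]}$ meets $\Lambda_r$, and put $C^i=Y\cap K_{[t]\setminus\{i\}}$. At most $\kappa$ indices $i$ satisfy both
$$A_r(C^i)=A_r(C)\qquad\text{and}\qquad g_r(C^i)\notin K_i.\tag{4}$$

*Proof.* Let $A=A_r(C)$ and $m=\dim A$. If $m=0$, no index satisfies (4). Otherwise, intersect all sets with $A$ and work in that space. Put $D=C\cap A$ and $D_i=C^i\cap A$, and place the origin at $o(D)$.

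The polar $Q=D^\circ$ has centroid $0$. It is the convex hull of the compact convex sets $Y^\circ,K_1^\circ,\dots,K_t^\circ$. The polar $Q_i=D_i^\circ$ is the same hull with $K_i^\circ$ omitted. By Carathéodory's theorem, each point of $Q$ belongs to all but at most $m+1$ of the $Q_i$. Therefore
$$\sum_i\operatorname{vol}(Q\setminus Q_i)\le(m+1)\operatorname{vol}Q .$$
It suffices to show that an index with $\operatorname{vol}(Q\setminus Q_i)\le e^{-8}\operatorname{vol}Q$ cannot satisfy (4). Suppose it does, and put $x=g_r(C^i)$. We estimate $\phi_{D_i}(x)$ in two ways.

*Upper estimate.* The definition of $g_r$ gives $D_i-x\supseteq(1-\lambda)(D_i-o(D_i))$. Hence $x$ is interior to $D_i$, and
$$\phi_{D_i}(x)\le(1-\lambda)^{-m}\phi_{D_i}(o(D_i))\le2\phi_{D_i}(0)\le2\operatorname{vol}Q.\tag{5}$$

*Lower estimate.* On $Q_i$ we have $\langle x,y\rangle<1$. The map $y\mapsto y/(1-\langle x,y\rangle)$ is a bijection from $Q_i$ onto $(D_i-x)^\circ$. Its Jacobian gives
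$$\phi_{D_i}(x)=\int_{Q_i}(1-\langle x,y\rangle)^{-(m+1)}\,dy.\tag{6}$$

Since $x\notin D$ and $0\in Q$, there is $y_0\in Q$ with $\langle x,y_0\rangle=1$. By Grünbaum's inequality, the set $Q^+=\{y\in Q:\langle x,y\rangle\ge0\}$ has volume at least $e^{-1}\operatorname{vol}Q$.

For $\tau\ge1$, put $\alpha=\tau^{-1/(m+1)}$. The set $\alpha Q^++(1-\alpha)y_0$ is contained in $Q$ and has volume at least $\operatorname{vol}Q/(e\tau)$. On it, $1-\langle x,y\rangle\le\alpha$. So the integrand in (6) is at least $\tau$ on its intersection with $Q_i$. Integrating over levels,
$$\phi_{D_i}(x)\ge\operatorname{vol}Q\int_1^{e^7}\Big(\frac1{e\tau}-e^{-8}\Big)d\tau\ge\frac6e\operatorname{vol}Q>2\operatorname{vol}Q .$$
This contradicts (5). ∎

### 5.2 A short list contains a reliable point

Fix a compact convex set $Y$. Draw $K_1,\dots,K_{2T}$ independently, and put $C_t=Y\cap K_{[t]}$. Define
$$\mathcal L=\{g_r(C_t):T\le t<2T,\ r\text{ such that }C_t\cap\Lambda_r\ne\emptyset\}.$$
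This is a subset of $Y\cap\Lambda$ with at most $T\ell^p$ points.

**Proposition 9.** For $\eta\in(0,1)$,
$$\mathbb P\big(C_{2T}\cap\Lambda\ne\emptyset\text{ and }V(x)>\eta\text{ for all }x\in\mathcal L\big)\le\ell^pe^{\kappa-\eta T/4}.$$

*Proof.* Fix $r$. Let $F$ be the event $C_{2T}\cap\Lambda_r\neq\emptyset$. On $F$, count the mistakes
$$Z=\#\{t:T<t\le2T,\ g_r(C_{t-1})\notin K_t\}.$$
Off $F$, put $Z=0$. Let $B\subseteq F$ be the event that, in addition, $V(g_r(C_t))>\eta$ for all $T\le t<2T$. We show that $B$ forces many mistakes, whereas $F$ allows few.

*Forward in time.* Define $W_t=0$ unless $g_r(C_{t-1})$ is defined and has violation probability greater than $\eta$. In that case, let $W_t=1$ if $g_r(C_{t-1})\in K_t$, and let $W_t=1/2$ otherwise. Then
$$\mathbb E[W_t\mid K_1,\dots,K_{t-1}]\le1-\eta/2.$$
On $B$ we have $2^{-Z}=\prod_{t=T+1}^{2T}W_t$. Hence
$$\mathbb E[2^{-Z}\mathbf 1_B]\le e^{-\eta T/2}.\tag{7}$$

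*Backward in time.* We use backwards analysis [20]. A uniformly random permutation of the sample preserves its distribution and the event $F$. So fix a sample in $F$ and order it randomly.

The affine spaces $A_r(C_t)$ are nested, so they change at most $d$ times. Thus $Z\le d+Z'$, where $Z'$ counts the mistakes at which $A_r(C_{t-1})=A_r(C_t)$.

Reveal the ordering from the last position backwards. Once the positions after $t$ are revealed, their contributions to $Z'$ are determined. The set in position $t$ is then uniform among the remaining $t$ sets. By Lemma 8, it contributes to $Z'$ with conditional probability at most $\kappa/t\le\kappa/T$. Therefore
$$\mathbb E[2^Z\mathbf 1_F]\le2^d(1+\kappa/T)^T\le e^{2\kappa}.\tag{8}$$

By Cauchy–Schwarz, (7) and (8) give $\mathbb P(B)^2\le e^{2\kappa-\eta T/2}$. Taking square roots and summing over $r$ finishes the proof. ∎

### 5.3 The rule

First group the samples into batches of size $b=\lceil1/\epsilon\rceil$, and intersect the sets in each batch. These intersections are independent, identically distributed closed convex sets. Their violation probability is $\bar V=1-(1-V)^b$. If $\bar V(x)\le1/2$, then $V(x)\le(\log2)/b\le\epsilon$.

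Put
$$T=\Big\lceil16\Big(\kappa+p\log\ell+\log\frac4\delta\Big)\Big\rceil,\qquad U=\Big\lceil32\log\frac{4T\ell^p}{\delta}\Big\rceil .$$
Use two groups of $2T$ batches and a validation group of $U$ batches.

1. Solve the scenario program separately for each of the first two groups. If either is infeasible, stop, since (SP) is infeasible. Otherwise call the optimal values $v_1$ and $v_2$.
2. If $v_1\ge v_2$, form $\mathcal L$ from the second group with $Y=\{x\in X:c(x)\le v_1\}$. Otherwise interchange the roles of the two groups.
3. Return a point $\hat x\in\mathcal L$ that violates the fewest validation batches.

If (SP) is feasible, then $c(\hat x)\le\max(v_1,v_2)\le c(x_N)$.

In step 2, the optimum of the group used to form $\mathcal L$ lies in $Y$. Hence $C_{2T}\cap\Lambda\ne\emptyset$. Apply Proposition 9 with $\eta=1/4$ to each of the two possible assignments of roles, conditioning on the group that defines $Y$. The probability that we reach step 2 and $\mathcal L$ has no point with $\bar V\le1/4$ is at most $2\cdot\delta/4$.

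By Hoeffding's inequality, all validation frequencies on $\mathcal L$ are within $1/8$ of $\bar V$, except with probability $2T\ell^pe^{-U/32}\le\delta/2$. Outside these failure events, $\bar V(\hat x)\le1/2$, and so $V(\hat x)\le\epsilon$.

The number of samples is
$$b(4T+U)=O\!\left(\frac{d+p\log d+\log(1/\delta)}{\epsilon}\right).$$
For $p\ge1$ we have $p\log d=p\log p+p\log(1+n/p)\le p\log p+n$. This gives the stated upper bound.

### 5.4 The lower bound for every rule

This is the classical argument of [11]. Let $X=[0,1]^d$ and $c=0$, and choose $\sigma\in\{0,1\}^d$ uniformly. For each $i$, let $K=\{x:x_i=\sigma_i\}$ with probability $8\epsilon/d$. Let $K=\mathbb R^d$ otherwise. The point $\sigma$ is always feasible.

Suppose at least $d/2$ coordinates are unobserved. Any rule is then wrong on at least $d/4$ coordinates with conditional probability at least $1/2$. In that case its output has $V\ge2\epsilon$.

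If $N\le d/(32\epsilon)$, at least $d/2$ coordinates are unobserved with probability at least $1/2$. For every $N$, all coordinates are unobserved with probability at least $e^{-16\epsilon N}$. A rule that fails with probability at most $\delta\le1/8$ for every $\sigma$ therefore needs
$$N\ge\max\left\{\frac d{32\epsilon},\ \frac1{16\epsilon}\log\frac1{2\delta}\right\}.$$
This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

**Part (a).** Condition on $\xi'_1,\dots,\xi'_m$. The objective is now a fixed convex function. Intersect $X$ with its domain, and apply Theorem 1 to $K_j=\operatorname{dom}f(\xi_j,\cdot)$. ∎

**Part (b).** We make the sampled objective encode which scenarios occurred. The constraints use the reflection technique for compact linear formulations [3, 14].

*Polygons with small formulations.* Put $v(z)=(z,z^2)$ and $\theta_l=2^{l+1}-1$. The affine map
$$\rho_l(a,b)=(a,b)+(\theta_l-2a)(1,\theta_l)$$
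sends $v(z)$ to $v(\theta_l-z)$. Starting from $P_0=\{v(0)\}$, define
$$P_{l+1}=\{(a,b)+\mu_l(1,\theta_l):(a,b)\in P_l,\ 0\le\mu_l\le\theta_l-2a\}.$$
Inductively $a\le2^l-1$ on $P_l$, so $P_{l+1}=\operatorname{conv}(P_l\cup\rho_lP_l)$. Hence $P_L$ is the convex hull of the points $v(z)$ with $z\in\{0,\dots,2^L-1\}$. It has a linear formulation with $L$ auxiliary variables and $O(L)$ constraints.

For $l\le L-2$, let $P^{(l)}\subseteq P_L$ be obtained by imposing the equality $\mu_l=\theta_l-2a$ at step $l$. Just after that step, the integers represented are those in $[2^l,2^{l+1})$. Each later reflection $\rho_{l'}$ complements bits $0,\dots,l'$. So $P^{(l)}$ is the convex hull of those $v(z)$ for which bits $l$ and $l+1$ of $z$ differ. Strict convexity of the parabola gives, for integers $0\le z<2^L$,
$$v(z)\in P^{(l)}\iff\text{bits $l$ and $l+1$ of $z$ differ}.\tag{9}$$

*Encoding counts.* Put $R=nM/2$, $t=\lceil\log_2R\rceil+1$ and $L=M(t+2)$. For $0\le i<M$, put
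$$w_i=2^{i(t+2)},\qquad l_i=i(t+2)+t,\qquad z_0=(2^t-1)\sum_iw_i .$$
Let $0\le N_i\le R$ be integers, and let $z=z_0+\sum_iN_iw_i$. The $i$th digit of $z$ in base $2^{t+2}$ is $2^t-1+N_i<2^{t+1}$. So bit $l_i+1$ of $z$ is zero, and bit $l_i$ is one exactly when $N_i\ge1$. By (9),
$$v(z)\in P^{(l_i)}\iff N_i\ge1.\tag{10}$$

*The program.* The first-stage variables are $n/2$ pairs $(a_j,b_j)\in[0,2^L]\times[-1,4^L]$, indexed by $j=1,\dots,n/2$. The first-stage cost is $\sum_j(b_j-2z_0a_j)$.

There are $R$ scenarios $(j,i)$, each of probability $2\epsilon/R$. Scenario $(j,i)$ requires $(a_j,b_j)\in P^{(l_i)}$ and has recourse cost $-2Nw_ia_j$. With the remaining probability, a null scenario imposes no constraint and no cost.

One additional recourse variable represents the cost. The second stage is thus a linear program with $O(L)=O(M\log(nM))$ variables and constraints. By (10), setting every pair to $v(z_0+\sum_iw_i)$ is feasible in all scenarios.

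*The SAA solution.* The expected number of non-null samples is $2\epsilon N\le R/4$. With probability at least $1/2$ there are fewer than $R/2$ of them. Assume this, and let $N_{j,i}$ count the occurrences of $(j,i)$. The SAA objective is
$$\sum_j(b_j-2z_ja_j),\qquad z_j=z_0+\sum_iN_{j,i}w_i ,$$
and the problem separates over $j$.

If some scenario $(j,i)$ was observed, the feasible set for pair $j$ lies in $\{b\ge a^2\}$ and contains $v(z_j)$ by (10). Its unique minimizer is therefore $v(z_j)$. Again by (10), this point violates every unobserved scenario involving pair $j$.

If no scenario involving pair $j$ was observed, its unique minimizer is $(2^L,-1)$. This point violates all those scenarios.

The SAA solution is therefore unique and violates more than $R/2$ scenarios. Its violation probability exceeds $\epsilon$. ∎

## 7. What remains open

Theorem 1 is sharp up to absolute constants. Theorem 2 is sharp when $n\ge p\log(p+1)$. We do not know whether its term $p\log(p+1)$ can be replaced by $p$ in general. Its rule is a statistical construction: the constants are large, and we make no claim of computational efficiency.
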